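\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand*{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\HS}{\mathcal H}
\newcommand{\Hs}{\HS_{\mathsf s}}
\newcommand{\Hfin}{\HS_{\mathsf{fin}}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}
\newcommand{\sD}{\mathscr D}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfN}{\mathsf N}
\newcommand{\dG}{\mathsf d\Gamma}
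\newcommand{\dmu}{\,\mathsf d\mu}
\newcommand{\ii}{\mathsf i}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\chr}{\mathbf 1}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Hreg}{H_{\mathsf{reg}}}
\newcommand{\HIBC}{H_{\mathsf{IBC},\lambda}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Renormalization of Spin Boson Models by a Pull-Through Formula]{Ultraviolet Renormalization of Spin Boson Models\\ by a Pull-Through Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short proof of the renormalization theorem of Hinrichs, Lampart and Valent\'in Mart\'in for spin boson models with normal and 2-nilpotent interactions.
A pull-through identity expresses the regularized resolvent through two Neumann series, in which the ultraviolet cutoff can simply be removed.
This yields selfadjointness, the lower bound, the domain and norm resolvent convergence at once.
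The argument only requires the ultraviolet couplings to commute, and it covers critical form factors, massless bosons and arbitrary spin spaces.
\end{abstract}

\maketitle

\section{Introduction}

Spin boson models couple a quantum system of bounded energy, the spin, linearly to a field of bosons. They are basic models in quantum optics and in the theory of open systems, see \cite{Leggett}.
If the form factor $v$ decays too slowly at high boson energies $\omega$, the Hamiltonian is defined as a limit of cutoff operators from which a divergent self-energy has been subtracted.
The natural range of this procedure is $(1+\omega)^{-1}v\in L^2$. Beyond it there are no-go theorems \cite{DM,HLV}, and the wave function has to be renormalized as well \cite{FHV}.

Hinrichs, Lampart and Valent\'in Mart\'in \cite[Theorem~2.5]{HLV} carried out the renormalization in this entire range, for interactions which are commuting sums of a normal and a 2-nilpotent part.
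They remove the normal part by a Weyl operator, treat the nilpotent part by an interior boundary condition (IBC), and then prove continuity of the combined construction.
Here we prove their theorem by one argument which does not distinguish between the two parts.

\medskip
The idea is easiest to see for a single coupling matrix $B$, vanishing spin energy and $\omega\ge1$. With $v_\Lambda=\chr_{\{\omega\le\Lambda\}}v$, consider
\[
H_\Lambda=\dG(\omega)+Ba^*(v_\Lambda)+B^*a(v_\Lambda)+B^*B\|\omega^{-1/2}v_\Lambda\|^2 .
\]
We group the creation operator with the free energy, and the annihilation operator with the counterterm:
\begin{gather*}
H_\Lambda+\lambda=Z_\lambda+\int\overline{v_\Lambda(k)}B^*b_k\dmu(k),\\
Z_\lambda=\dG(\omega)+\lambda+Ba^*(v_\Lambda),\qquad b_k=a_k+\omega(k)^{-1}v_\Lambda(k)B .
\end{gather*}
Neither $Z_\lambda$ nor $b_k$ contains $B^*$. Whether or not $B$ is normal, they therefore satisfy the exact pull-through formula $b_kZ_\lambda=Z_{\lambda+\omega(k)}b_k$. For large $\lambda$ it gives
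\begin{equation}\label{eq:intro}
(H_\Lambda+\lambda)^{-1}=Z_\lambda^{-1}\Big(1+\int\overline{v_\Lambda(k)}B^*Z_{\lambda+\omega(k)}^{-1}b_k\dmu(k)\Big)^{-1}.
\end{equation}
The resolvent under the integral supplies a factor $(\lambda+\omega(k))^{-1}$. The divergent self-energy $\int|v|^2/\omega$ is thereby replaced by $\int|v|^2/(\omega(\omega+\lambda))$, which is finite and tends to zero as $\lambda\to\infty$.
The same quantity controls all other terms. Hence the inverses on the right of \eqref{eq:intro} are Neumann series which are norm continuous up to $\Lambda=\infty$.

This proves Theorem~\ref{thm:comm}, the renormalization of all commuting interactions. Two short computations then identify the limit with the operator of \cite{HLV}, which gives their theorem, stated here as Theorem~\ref{thm:main}.
We need no smallness condition on the nilpotent part, and we obtain norm resolvent convergence also in the cases where \cite{HLV} states strong convergence.
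Three details of the printed statement need correction, see Remark~\ref{rem:printed}.

\medskip
Apart from \cite{HLV}, the closest earlier work is that of Alvarez, Lill, Lonigro and Valent\'in Mart\'in \cite{ALLV}.
They prove norm resolvent convergence for finitely many commuting matrices on a finite-dimensional spin space, coupled to massive bosons.
The insight that commutativity suffices and the use of the displaced operators $b_k$ in this problem are theirs.
They write the Hamiltonian as $\int\omega(k)b_k^*b_k\dmu(k)$, construct a dense test domain with a non-unitary dressing transformation, take the Friedrichs extension, and prove convergence to it in a separate step.
Formula \eqref{eq:intro} replaces all of these steps.
Formally, our identity is the classical pull-through formula for $\dG(\omega)$, see for example \cite{BFS}, conjugated with their dressing transformation, but we never have to construct that unbounded operator.

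The factorization by which we invert $Z_\lambda$, and the resulting description of the domain, come from the IBC method of Lampart and Schmidt \cite{LS}; see also \cite{Pos} for an abstract version with a Kre\u\i n resolvent formula.
For a scalar point source, the IBC and the dressing construction were shown to agree in \cite{LSTT}.
We find that a single boundary condition describes the domain for every commuting interaction, including critical ones, which was not expected in \cite[Remark~2.2]{ALLV}.
Further proofs are available for particular models. The standard spin boson model is treated in \cite{DM} and, by a Feynman--Kac formula, in \cite{FH}, where a norm equivalent to our \eqref{def:norm} is used. Resolvent formulas for rotating-wave models can be found in \cite{Lon,CMNP}.
None of these renormalization results is used below.

\subsection*{Structure of the Article}
Section~\ref{sec:model} fixes the notation and states the results. Section~\ref{sec:comm} contains the entire renormalization argument. In Section~\ref{sec:explicit}, we compute the limit for 2-nilpotent and for normal interactions and deduce Theorem~\ref{thm:main}.

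\section{Model and Results}\label{sec:model}

We adopt the setting and most of the notation of \cite{HLV}.
\begin{hyp}
The following objects are fixed:
\begin{enumerate}
\item a $\sigma$-finite measure space $(\cM,\mu)$ and a measurable $\omega:\cM\to[0,\infty)$ with $\omega>0$ a.e.;
\item a Hilbert space $\Hs$ of any dimension;
\item a number $\kappa>0$, which splits functions on $\cM$ into $f_\le=\chr_{\{\omega\le\kappa\}}f$ and $f_>=\chr_{\{\omega>\kappa\}}f$.
\end{enumerate}
\end{hyp}

\subsection{Fock Space Calculus}

This subsection is standard material, cf.\ \cite{Arai}. The state space is
$\HS=\bigoplus_{n\ge0}L^2_{\mathsf{sym}}(\cM^n;\Hs)$, and $\Hfin$ is the subspace of terminating sequences.
For measurable $h\ge0$, the operator $\dG(h)$ multiplies the $n$-th component by $h(k_1)+\dots+h(k_n)$. We abbreviate
\[
L_\lambda\coloneqq\dG(\omega)+\lambda,\qquad\lambda>0 .
\]
Form factors are strongly measurable maps $F:\cM\to\cB(\Hs)$. Let $\fb_s=L^2(\cM,\omega^{-s}\mathsf d\mu;\cB(\Hs))$ and
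\[
\ip{F_1,F_2}_{\fb_s}\coloneqq\int F_1(k)^*F_2(k)\,\omega(k)^{-s}\dmu(k)\in\cB(\Hs).
\]
We write $[F_1,F_2]=0$ if $F_1(k)$ commutes with $F_2(p)$ for a.e.\ $(k,p)$. We call $F$ \emph{normal} if a.e.\ $F(k)$ is normal, \emph{2-nilpotent} if $F(k)F(p)=0$ for a.e.\ $(k,p)$, and \emph{regular} if $F\in\fb_0\cap\fb_1$.

Let $\fv$ be the space of form factors for which
\begin{equation}\label{def:norm}
|F|_\lambda\coloneqq\Big(\int\frac{\|F(k)\|^2}{\omega(k)(\omega(k)+\lambda)}\dmu(k)\Big)^{1/2}
\end{equation}
is finite. For each $\lambda>0$, this norm is equivalent to $\|F_\le\|_{\fb_1}+\|F_>\|_{\fb_2}$.
By dominated convergence, $|F|_\lambda$ decreases to zero as $\lambda\to\infty$, and the \emph{cutoffs} $\chr_{\{\omega\le n\}}F$, which are regular, converge to $F$ in $\fv$.

For $\psi\in\HS$, $F\in\fb_0$ and a.e.\ $k$, we define
\begin{align*}
(a_k\psi)^{(n)}&\coloneqq\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot),\qquad
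(a(F)\psi)^{(n)}\coloneqq\int F(k)^*(a_k\psi)^{(n)}\dmu(k),\\
(a^*(F)\psi)^{(n)}(k_1,\dots,k_n)&\coloneqq\frac1{\sqrt n}\sum_{j=1}^nF(k_j)\psi^{(n-1)}(k_1,\dots,k_{j-1},k_{j+1},\dots,k_n),
\end{align*}
with $(a^*(F)\psi)^{(0)}=0$. These are sequences of square-integrable functions, which need not belong to $\HS$. Componentwise and for a.e.\ $k$, the definitions give
\begin{equation}\label{eq:ccr}
a_k\,g(\dG(h))\psi=g(\dG(h)+h(k))\,a_k\psi,\qquad a_ka^*(F)\psi=a^*(F)a_k\psi+F(k)\psi,
\end{equation}
where $g$ is any Borel function. By symmetry of the components, we also have
\begin{equation}\label{eq:dG}
\int h(k)\|a_k\psi\|^2\dmu(k)=\|\dG(h)^{1/2}\psi\|^2 .
\end{equation}
In particular, $a_k\psi\in\HS$ for a.e.\ $k$ if $\psi\in\sD(\dG(\omega))$.

\begin{lem}\label{lem:fock}\leavevmode
\begin{enumerate}
\item If $F\in\fv$, $\lambda>0$ and $f\in\HS$, then
\[
\int\|F(k)\|\,\|a_kL_\lambda^{-1}f\|\dmu(k)\le|F|_\lambda\|f\| .
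\]
\item Let $h\ge0$ be positive wherever $F\ne0$, and let $F,h^{-1/2}F\in\fb_0$. Then, for $\psi\in\sD(\dG(h)^{1/2})$,
\[
\|a(F)\psi\|+\|a^*(F)\psi\|\le2\|h^{-1/2}F\|_{\fb_0}\|\dG(h)^{1/2}\psi\|+\|F\|_{\fb_0}\|\psi\| .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The Cauchy--Schwarz inequality and \eqref{eq:dG} give
\[
I\coloneqq\int\|F(k)\|\,\|a_k\psi\|\dmu(k)\le\|h^{-1/2}F\|_{\fb_0}\|\dG(h)^{1/2}\psi\| .
\]
For (i), take $\psi=L_\lambda^{-1}f$ and $h=\omega(\omega+\lambda)$, and note that $\dG(h)\le L_\lambda^2$ pointwise.
For (ii), we may assume $\psi\in\Hfin$. Then $\|a(F)\psi\|\le I$ and, by \eqref{eq:ccr},
\[
\|a^*(F)\psi\|^2=\int\|F(k)\psi\|^2\dmu(k)+\iint\ip{F(k)a_p\psi,F(p)a_k\psi}\dmu(k)\dmu(p)\le\|F\|_{\fb_0}^2\|\psi\|^2+I^2.\qedhere
\]
\end{proof}

For $F\in\fb_0$, let $\ph(F)$ be the closure of $a(F)+a^*(F)$ on $\Hfin$. If $\psi$ has at most $N$ bosons, part (ii) with $h=1$ yields
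\begin{equation}\label{eq:analytic}
\|\ph(F)^m\psi\|\le(3\|F\|_{\fb_0})^m\sqrt{(N+m)!}\,\|\psi\| .
\end{equation}
Thus $\ph(F)$ has a dense set of analytic vectors and is selfadjoint \cite[Theorem~X.39]{RS}.

\subsection{UV-Regular Hamiltonian}

From now on, $S\in\cB(\HS)$ is selfadjoint. For regular $V$, we define
\begin{equation}\label{def:H}
\Hreg(S,V)\coloneqq S+\dG(\omega)+\ph(V),\qquad H(S,V)\coloneqq\Hreg(S,V)+\ip{V_>,V_>}_{\fb_1}.
\end{equation}
By Lemma~\ref{lem:fock}\,(ii) with $h=\omega$, the perturbation of $\dG(\omega)$ has relative bound zero. The Kato--Rellich theorem \cite[Theorem~X.12]{RS} shows that both operators are selfadjoint on $\sD(\dG(\omega))$, with core $\sD_0\coloneqq\Hfin\cap\sD(\dG(\omega))$.

\subsection{Renormalization of UV-Critical Models}

For $F\in\fv$, Lemma~\ref{lem:fock}\,(i) allows us to define
\begin{equation}\label{def:G}
G_{F,\lambda}f\coloneqq\int F(k)^*a_kL_\lambda^{-1}f\dmu(k),\qquad\text{with}\quad\|G_{F,\lambda}\|\le|F|_\lambda .
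\end{equation}
Our first result extends $H(S,\cdot)$ from the regular elements of
\[
\fc\coloneqq\{V\in\fv:[V_>,V_>]=0\}
\]
to this whole set. No algebraic condition is imposed on $V_\le$.

\begin{thm}\label{thm:comm}
There are selfadjoint, lower-semibounded operators $H(S,V)$, $V\in\fc$, which agree with \eqref{def:H} for regular $V$ and have the following properties.
\begin{enumerate}
\item If $V_n,V\in\fc$ and $V_n\to V$ in $\fv$, then $H(S,V_n)\to H(S,V)$ in the norm resolvent sense.
\item We have $H(S,V)=S+\ph(V_\le)+H(0,V_>)$ and, for every $\lambda>0$,
\[
\sD(H(S,V))=\big\{\psi\in\HS:(1+G_{V_>,\lambda}^*)\psi\in\sD(\dG(\omega))\big\}\subset\sD(\dG(\omega_\le)).
\]
\end{enumerate}
\end{thm}

The formula for the limit in \cite{HLV} has two ingredients. The first is the unitary Weyl operator $W(F)\coloneqq\mathrm e^{\ii\ph(\ii F)}$, $F\in\fb_0$. The second is the IBC Hamiltonian. For $F=F_>\in\fb_2$ and $\phi\in\sD(\dG(\omega))$, put $T_{F,\lambda}\coloneqq\Theta_1-\Theta_0$, where
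\begin{equation}\label{def:T}
\Theta_0\phi\coloneqq\int F(k)^*\frac{F(k)}{\omega(k)}L_{\lambda+\omega(k)}^{-1}L_\lambda\phi\dmu(k),\qquad
\Theta_1\phi\coloneqq\int F(k)^*G_{F,\lambda+\omega(k)}^*a_k\phi\dmu(k).
\end{equation}
Both integrals converge absolutely, by \eqref{def:norm}, \eqref{def:G} and Lemma~\ref{lem:fock}\,(i). By \eqref{eq:ccr}, we have $G_{F,\nu}^*=\int a_q^*L_{\nu+\omega(q)}^{-1}F(q)\dmu(q)$ in the weak sense, so $\Theta_1$ is the operator
\[
\iint a_q^*F(k)^*L_{\lambda+\omega(k)+\omega(q)}^{-1}F(q)a_k\dmu(q)\dmu(k)
\]
of \cite{HLV}. On the set of $\psi$ with $(1+G_{F,\lambda}^*)\psi\in\sD(\dG(\omega))$, let
\[
\HIBC(F)\coloneqq(1+G_{F,\lambda})(L_\lambda-T_{F,\lambda})(1+G_{F,\lambda}^*).
\]
The following is \cite[Theorem~2.5]{HLV} in a strengthened form.

\begin{thm}\label{thm:main}
Let $V=V_\le+V_\sfD+V_\sfN$, where $V_\le\in\fb_1$ and where $V_\sfD,V_\sfN\in\fb_2$ vanish on $\{\omega\le\kappa\}$. Assume that $V_\sfD$ is normal, that $V_\sfN$ is 2-nilpotent and that $[V_\sfD,V_\sfD]=[V_\sfD,V_\sfN]=0$. Write $W=W(\omega^{-1}V_\sfD)$.
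\begin{enumerate}
\item For $\lambda>0$, the operators
\begin{gather}
S+\ph(V_\le)+W\HIBC(V_\sfN)W^*-\lambda,\label{eq:outside}\\
S+W\big(\HIBC(V_\sfN)+\ph(V_\le)\big)W^*-\lambda\label{eq:inside}
\end{gather}
are selfadjoint on $W\sD(\HIBC(V_\sfN))\subset W\sD(\dG(\omega_\le))$, bounded from below and independent of $\lambda$. The first equals $H(S,V)$. If $[V_\le,V_\sfD]=0$, then so does the second.
\item Let $V_n$ be regular form factors satisfying the same assumptions, with $V_{n,\le}\to V_\le$ in $\fb_1$ and $V_{n,\sfD}\to V_\sfD$, $V_{n,\sfN}\to V_\sfN$ in $\fb_2$. Then
$\Hreg(S,V_n)+\ip{V_{n,>},V_{n,>}}_{\fb_1}$ converges to $H(S,V)$ in the norm resolvent sense.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{HLV}, it is assumed that $V_\sfN\in\fb_s$ for some $s\in[1,2)$ or that $\|V_\sfN\|_{\fb_2}<\frac12$. Both cases are covered here, since $V_\sfN$ vanishes on $\{\omega\le\kappa\}$. Norm convergence is stated there when all $V_{n,\sfD}$ vanish or when $V_{n,\sfN}\to V_\sfN$ in $\fb_s$ with $s<2$.
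\end{rem}

\begin{rem}\label{rem:printed}
We depart from the statement printed in the February 2025 preprint \cite{HLV} in three details.
\begin{enumerate}[label=(\alph*)]
\item There, $T_{F,\lambda}$ is displayed as $\Theta_1+\Theta_0$. Our sign is the one required by the identity $T_{F,\lambda}=a(F)L_\lambda^{-1}a^*(F)-\ip{F,F}_{\fb_1}$ for regular $F$, on which that paper is based \cite[Lemma~3.9]{HLV}.
\item The domain inclusion is printed in the opposite direction, which fails in general already for $V=0$. The direction above is the one proved in \cite[Lemma~3.6]{HLV}.
\item The limit is given there as \eqref{eq:inside}. The condition $[V_\le,V_\sfD]=0$ is indicated in the text preceding that theorem, but is missing from its hypotheses. It cannot be dropped for this formula. Indeed, take $\cM=\{1,2\}$ with the counting measure, $\omega(k)=k$, $\kappa=1$, $V_\sfN=0$ and Pauli matrices $V(1)=\sigma_z$, $V(2)=\sigma_x$. Then $W\ph(V_\le)W^*=W^2\ph(V_\le)\ne\ph(V_\le)$, so the constant sequence $V_n=V$ does not produce \eqref{eq:inside}. Formula \eqref{eq:outside} holds without this condition.
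\end{enumerate}
\end{rem}

Theorem~\ref{thm:comm} is proved in Section~\ref{subsec:limit} and Theorem~\ref{thm:main} in Section~\ref{subsec:dress}.

\section{Resolvent Formula for Commuting Interactions}\label{sec:comm}

We first define the factors in \eqref{eq:intro} without a cutoff and show that they are continuous in the form factor. We then verify the formula for regular interactions and pass to the limit.

\subsection{Bounds and Continuity of \texorpdfstring{$R$ and $K$}{R and K}}

Fix $\lambda>0$. Given $V\in\fv$, write $G_\nu=G_{V_>,\nu}$. The resolvent identity for $\dG(\omega)$ gives
\begin{equation}\label{eq:Gdiff}
G_\lambda^*-G_\nu^*=(\nu-\lambda)L_\nu^{-1}G_\lambda^*,\qquad\nu>0 .
\end{equation}
Let $\cV_\lambda(\eps,c)$ be the set of $V\in\fv$ such that $|V|_\lambda\le\eps$ and such that
\[
C_\nu\coloneqq(1+G_\nu^*)^{-1}\quad\text{exists with}\quad\|C_\nu\|\le c\quad\text{for all }\nu\ge\lambda .
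\]
For $V$ in this set, we define $R\coloneqq C_\lambda L_\lambda^{-1}$ and $K\coloneqq K_>+(S+\ph(V_\le))R$, where
\begin{equation}\label{def:K}
K_>f\coloneqq\int V_>(k)^*\,C_{\lambda+\omega(k)}\Big(a_kL_\lambda^{-1}f+\frac{V_>(k)}{\omega(k)}L_{\lambda+\omega(k)}^{-1}f\Big)\dmu(k),\qquad f\in\HS .
\end{equation}
The integrand is measurable, because $C_\nu$ is norm continuous in $\nu$ by \eqref{eq:Gdiff}.

\begin{lem}\label{lem:bounds}
For $V\in\cV_\lambda(\eps,c)$, we have $\ran R\subset\sD(\dG(\omega_\le))$ and
\[
\|K\|\le c\big(\eps+\eps^2+2(1+\kappa/\lambda)\eps+\|S\|/\lambda\big).
\]
The maps $V\mapsto R$ and $V\mapsto K$ are Lipschitz continuous from $\cV_\lambda(\eps,c)$ to $\cB(\HS)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:fock}\,(i), the first term of \eqref{def:K} has norm at most $c|V|_\lambda\|f\|$. The second has norm at most $c|V|_\lambda^2\|f\|$, since $\|L_\nu^{-1}\|\le\nu^{-1}$ and
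\[
\int\frac{\|F_1(k)\|\,\|F_2(k)\|}{\omega(k)(\lambda+\omega(k))}\dmu(k)\le|F_1|_\lambda|F_2|_\lambda .
\]
Next, let $M=\dG(\omega_\le)+\lambda$. By \eqref{eq:ccr}, $M^{-1}$ commutes with $a_k$ when $\omega(k)>\kappa$, hence with $G_\lambda$, $G_\lambda^*$ and $C_\lambda$. Thus
\[
R=M^{-1}C_\lambda\,(ML_\lambda^{-1}),\qquad\text{where }\|ML_\lambda^{-1}\|\le1 .
\]
This gives the claim on $\ran R$. It also completes the bound on $K$, because $\|SM^{-1}\|\le\|S\|/\lambda$ and, by Lemma~\ref{lem:fock}\,(ii) with $h=\omega_\le$,
\[
\|\ph(V_\le)M^{-1}\|\le\big(\lambda^{-1/2}+\kappa^{1/2}\lambda^{-1}\big)\|V_\le\|_{\fb_1}\le2(1+\kappa/\lambda)|V|_\lambda .
\]
Finally, let primes refer to a second element $V'$ of $\cV_\lambda(\eps,c)$. By \eqref{def:G},
\[
\|C_\nu-C_\nu'\|=\|C_\nu\,G_{V'_>-V_>,\nu}^*\,C_\nu'\|\le c^2|V-V'|_\lambda,\qquad\nu\ge\lambda .
\]
Each term of $R$ and $K$ is additive in each occurrence of $V$ and of $C$. Exchanging these one at a time and using the same estimates proves Lipschitz continuity.
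\end{proof}

\subsection{The Pull-Through Formula}

The next lemma is the only step of this section which uses commutativity.

\begin{lem}\label{lem:pull}
Let $V\in\fc\cap\cV_\lambda(\eps,c)$ be regular. Then $\sD(\dG(\omega))\subset\ran R$ and
\[
(H(S,V)+\lambda)\psi=(1+K)R^{-1}\psi,\qquad\psi\in\sD(\dG(\omega)).
\]
\end{lem}
\begin{proof}
Let $U=V_>$ and $f=(L_\lambda+a^*(U))\psi\in\HS$. Componentwise, $G_\nu^*=L_\nu^{-1}a^*(U)$. Hence $(1+G_\lambda^*)\psi=L_\lambda^{-1}f$, that is, $\psi=Rf$.

For a.e.\ $k$, the operator $U(k)$ commutes with $a^*(U)$, since $[U,U]=0$. Together with \eqref{eq:ccr}, this gives the componentwise identities
\begin{align*}
a_kf&=\big(L_{\lambda+\omega(k)}+a^*(U)\big)a_k\psi+U(k)\psi,\\
\frac{U(k)}{\omega(k)}f&=\big(L_{\lambda+\omega(k)}+a^*(U)\big)\frac{U(k)}{\omega(k)}\psi-U(k)\psi .
\end{align*}
We add them and apply $L_{\lambda+\omega(k)}^{-1}$. With $b_k=a_k+U(k)/\omega(k)$, the result is
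\[
a_kL_\lambda^{-1}f+\frac{U(k)}{\omega(k)}L_{\lambda+\omega(k)}^{-1}f=\big(1+G_{\lambda+\omega(k)}^*\big)b_k\psi .
\]
For a.e.\ $k$ we have $b_k\psi\in\HS$, so this is an identity in $\HS$. Inserting it into \eqref{def:K} yields
\[
K_>f=\int U(k)^*b_k\psi\dmu(k)=a(U)\psi+\ip{U,U}_{\fb_1}\psi .
\]
Therefore $f+K_>f+(S+\ph(V_\le))Rf=(H(S,V)+\lambda)\psi$.
\end{proof}

\subsection{Removal of the Cutoff}\label{subsec:limit}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:comm}}]
For $\lambda\ge\max\{\kappa,10\|S\|\}$, let $\fc_\lambda=\{V\in\fc:|V|_\lambda<\frac1{10}\}$. These sets are open in $\fc$, increase with $\lambda$ and exhaust $\fc$.
By \eqref{def:G} and the Neumann series, $\fc_\lambda\subset\cV_\lambda(\frac1{10},\frac{10}9)$. Lemma~\ref{lem:bounds} then gives $\|K\|\le\frac34$. Hence
\begin{equation}\label{def:Q}
Q(V)\coloneqq R(1+K)^{-1}
\end{equation}
is bounded and injective, and depends Lipschitz continuously on $V\in\fc_\lambda$.

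Let $V\in\fc_\lambda$ be regular. By Lemma~\ref{lem:pull}, $Q(V)$ is a left inverse of $H(S,V)+\lambda$. A selfadjoint operator with a bounded left inverse is invertible, so
\begin{equation}\label{eq:res}
(H(S,V)+\lambda)^{-1}=Q(V).
\end{equation}
The same argument applies to every larger $\lambda$. Thus $H(S,V)$ has no spectrum in $(-\infty,-\lambda]$, and $Q(V)\ge0$.

An arbitrary $V\in\fc_\lambda$ is the limit of its cutoffs, which lie in $\fc_\lambda$. By continuity, $Q(V)$ is selfadjoint and nonnegative. Since it is also injective, \eqref{eq:res} defines a selfadjoint operator $H(S,V)\ge-\lambda$. Its resolvent
\[
(H(S,V)+\ii)^{-1}=Q(V)\big(1+(\ii-\lambda)Q(V)\big)^{-1}
\]
is norm continuous on $\fc_\lambda$. In particular, $H(S,V)$ is the limit of the cutoff Hamiltonians, so it does not depend on $\lambda$, and (i) follows.

The domain of $H(S,V)$ is $\ran Q(V)=\ran R$, which is the set described in (ii). By \eqref{eq:Gdiff}, that set is the same for all $\lambda>0$, and by Lemma~\ref{lem:bounds} it is contained in $\sD(\dG(\omega_\le))$. Finally,
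\[
(H(S,V)+\lambda)R=1+K_>+(S+\ph(V_\le))R,
\]
and $R$ and $K_>$ depend only on $V_>$. Comparing with the same identity for $H(0,V_>)$ completes the proof of (ii).
\end{proof}

\begin{rem}
The Lipschitz continuity of \eqref{def:Q} also gives a rate. For the cutoff at energy $\Lambda$, the resolvents differ in norm by $O(\|\chr_{\{\omega>\Lambda\}}V\|_{\fb_2})$.
\end{rem}

\section{Normal and 2-Nilpotent Interactions}\label{sec:explicit}

Selfadjointness and convergence are now established. It remains to recognize $H(S,V)$ in the formulas of Theorem~\ref{thm:main}.

\subsection{IBC for 2-Nilpotent Interactions}

Here the Neumann series for $C_\nu$ stops after two terms, and the IBC Hamiltonian appears on multiplying out \eqref{def:K}.

\begin{prop}\label{prop:nil}
If $U=U_>\in\fb_2$ is 2-nilpotent, then $H(0,U)+\lambda=\HIBC(U)$ for all $\lambda>0$.
\end{prop}
\begin{proof}
We use the notation of Section~\ref{sec:comm} with $S=0$ and $V=U$. Nilpotency implies that, for a.e.\ $k$ and all $\nu>0$,
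\begin{equation}\label{eq:nil}
G_\nu U(k)^*=0,\qquad G_\nu^*U(k)=\big(U(k)^*G_\nu\big)^*=0 .
\end{equation}
Hence $G_\nu^2=0$ and $C_\nu=1-G_\nu^*$. The same holds for the cutoffs $U_n$. So $U$ and all $U_n$ lie in $\cV_\lambda(\eps,1+\eps)$ with $\eps=|U|_\lambda$.
For the operators $R_n,K_n$ belonging to $U_n$, Theorem~\ref{thm:comm}\,(ii) gives $\ran R_n=\sD(H(0,U_n))=\sD(\dG(\omega))$. Lemma~\ref{lem:pull} can therefore be written as
\[
R_n=(H(0,U_n)+\ii)^{-1}\big(1+K_n+(\ii-\lambda)R_n\big).
\]
All factors converge in norm, by Lemma~\ref{lem:bounds} and Theorem~\ref{thm:comm}\,(i). Thus, on $\ran R=\sD(H(0,U))$,
\[
H(0,U)+\lambda=(1+K)R^{-1}=(1+K)L_\lambda(1+G_\lambda^*).
\]
Now insert $C_\nu=1-G_\nu^*$ and $f=L_\lambda\phi$ into \eqref{def:K}. One of the four resulting terms vanishes by \eqref{eq:nil}, and the other three give
\[
KL_\lambda\phi=G_\lambda L_\lambda\phi+\Theta_0\phi-\Theta_1\phi=G_\lambda L_\lambda\phi-T_{U,\lambda}\phi .
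\]
Both integrands in \eqref{def:T} begin with $U(k)^*$, so $G_\lambda T_{U,\lambda}=0$ by \eqref{eq:nil}. We conclude that $(1+K)L_\lambda=(1+G_\lambda)(L_\lambda-T_{U,\lambda})$.
\end{proof}

\subsection{Dressing of Normal Interactions}\label{subsec:dress}

The last ingredient is the classical dressing identity of van Hove \cite{vH,Der}, for operator-valued form factors as in \cite[Section~4]{HLV}. We include its proof.

\begin{prop}\label{prop:weyl}
Let $U\in\fc$, and let $D=D_>\in\fb_2$ be normal with $[D,D]=[D,U]=0$. Then
\[
W(\omega^{-1}D)\,H(0,U)\,W(\omega^{-1}D)^*=H(0,U+D).
\]
\end{prop}
\begin{proof}
Let $F=\omega^{-1}D\in\fb_0$ and $X=\ii\ph(\ii F)$, so that $X=a(F)-a^*(F)$ on $\Hfin$. Put $E_m=\sum_{j=0}^mX^j/j!$. By \eqref{eq:analytic}, we have $E_m\psi\to W(F)\psi$ in the graph norm of $\dG(1)^{1/2}$ for all $\psi\in\Hfin$.

Suppose first that $U$ and $D$ are regular. Then $X$ leaves $\sD_0$ invariant. Write $H(0,U+D)=A_0+A_1+A_2$, where
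\[
A_0=H(0,U),\qquad A_1=\ph(D)+\ip{D,U}_{\fb_1}+\ip{U,D}_{\fb_1},\qquad A_2=\ip{D,D}_{\fb_1}.
\]
By Fuglede's theorem \cite{Fug}, a bounded operator which commutes with a normal operator also commutes with its adjoint. Hence, for a.e.\ $(k,p)$, both $F(k)$ and $F(k)^*$ commute with $D(p)$, $U(p)$ and their adjoints. So $X$ commutes with all the terms $\ip{\cdot,\cdot}_{\fb_1}$ in $A_0,A_1,A_2$, and \eqref{eq:ccr} gives, on $\sD_0$,
\[
[X,\dG(\omega)]=\ph(D),\qquad[X,\ph(Y)]=\ip{D,Y}_{\fb_1}+\ip{Y,D}_{\fb_1}\quad\text{for }Y\in\{U,D\}.
\]
This means $[X,A_0]=A_1$, $[X,A_1]=2A_2$ and $[X,A_2]=0$. By induction, $X^jA_0=A_0X^j+jA_1X^{j-1}+j(j-1)A_2X^{j-2}$ on $\sD_0$, and therefore
\[
E_mA_0\psi=A_0E_m\psi+A_1E_{m-1}\psi+A_2E_{m-2}\psi,\qquad\psi\in\sD_0,\ m\ge2 .
\]
The operator $A_0$ is closed, and $A_1,A_2$ are $\dG(1)^{1/2}$-bounded. Letting $m\to\infty$, we obtain $W(F)\psi\in\sD(A_0)$ and $W(F)A_0\psi=H(0,U+D)W(F)\psi$. Since $\sD_0$ is a core for $A_0$ and both Hamiltonians are selfadjoint, the claim follows in the regular case.

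In general, we apply this to the cutoffs $U_n,D_n$, with $F_n=\omega^{-1}D_n$:
\[
W(F_n)(H(0,U_n)+\ii)^{-1}=(H(0,U_n+D_n)+\ii)^{-1}W(F_n).
\]
The resolvents converge by Theorem~\ref{thm:comm}\,(i). On $\Hfin$, the exponential series of $W(F_n)$ converges termwise to that of $W(F)$, with a summable majorant given by \eqref{eq:analytic}. Thus $W(F_n)\to W(F)$ strongly, and the identity passes to the limit.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The assumptions imply $V,V_n\in\fc$ and $V_n\to V$ in $\fv$. Part (ii) is therefore a special case of Theorem~\ref{thm:comm}\,(i).

By Proposition~\ref{prop:nil}, $\HIBC(V_\sfN)-\lambda=H(0,V_\sfN)$ for all $\lambda>0$. Proposition~\ref{prop:weyl} with $U=V_\sfN$, $D=V_\sfD$ and Theorem~\ref{thm:comm}\,(ii) now identify \eqref{eq:outside} and \eqref{eq:inside} as
\[
S+\ph(V_\le)+H(0,V_>)=H(S,V)\qquad\text{and}\qquad S+WH(0,V_\le+V_\sfN)W^*,
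\]
respectively. Neither expression contains $\lambda$. Selfadjointness, the lower bounds and the statements on the domain follow from Theorem~\ref{thm:comm}. If $[V_\le,V_\sfD]=0$, then Proposition~\ref{prop:weyl} also applies with $U=V_\le+V_\sfN$, and the second operator equals $S+H(0,V)=H(S,V)$.
\end{proof}

\end{document}
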